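\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{assum}[rema]{Assumption}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Br}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

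\title{\bf The convergence condition for intertwining maps: Arbitrary
complex weights and compositions of any number of logarithmic
intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the analytic results of Huang, Lepowsky and Zhang on products
and iterates of logarithmic intertwining operators hold with no
restriction on the weights or on the Jordan blocks of $L(0)$. We
determine which sets $(\R+iH)\times K$ are unique expansion sets,
answering a question of Huang. We then prove that, given tensor products
and associativity, compositions of any number of intertwining operators
converge if and only if products of two continue analytically. A braided
monoidal category is thus obtained from hypotheses on two operators alone.
\end{abstract}

\tableofcontents
\vspace{2em}

In this paper we remove two hypotheses from the analytic part of the
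logarithmic tensor category theory of Huang, Lepowsky and Zhang. In
\cite{HLZ5}, the analyticity, spanning and factorization properties of
products of intertwining maps are derived from a convergence condition
together with Assumption 7.11 there: each module has real weights and
$L(0)$-Jordan blocks of bounded size. In \cite{HLZ8}, braided tensor
category structure is constructed under the further Assumption 12.2,
which requires products of three intertwining operators to converge and
to continue analytically with regular singularities. The most general
form of the theory known to us is Huang's \cite{H2}, \cite{H3}. It allows
complex weights, but still assumes that the weights of each module lie
in finitely many cosets of $\Z$, that the Jordan blocks are bounded, and
that products of more than two operators converge and continue
analytically (Assumptions 9 and 6 in Section 2 of \cite{H3}).

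In Section 1 we prove that the convergence condition itself allows only
finitely many cosets and powers of logarithms in each matrix coefficient
(Theorem \ref{finite}), so that Assumption 7.11 can be deleted from the
results just mentioned. In Section 2 we give the sharp form of the
theorem on unique expansion sets in \cite{HLZ5} (Theorem \ref{ues}). In
Sections 3 and 4 we show that convergence for any number of operators
follows from properties of two (Theorem \ref{main}), and we construct
the braided monoidal category (Theorem \ref{braided}). No cofiniteness
condition is used. One question about our hypotheses remains open; see
Remark \ref{open}.

\section{The convergence condition for intertwining maps without
restrictions on the weights}

Our first goal is to determine the form of a product of two intertwining
operators under the convergence condition alone. The point is that this
condition applies to all intertwining operators, and hence to the
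compositions of a given one with all endomorphisms of the intermediate
module.

Let $V$ be a strongly $A$-graded M\"obius or conformal vertex algebra.
Let $\Cc$ be a full subcategory of the category of strongly
$\tilde A$-graded generalized $V$-modules \cite{HLZ1}, closed under
images (that is, quotients). Thus each object is a direct sum of
finite-dimensional spaces $W^{(\beta)}_{[n]}$, where $\beta\in\tilde A$
and $n\in\C$ is a generalized eigenvalue of $L(0)$, and
$W^{(\beta)}_{[n+k]}=0$ for $k\in\Z$ sufficiently negative. We write $W'$
for the contragredient and $\pi_n$ for the projection to weight $n$.
``Homogeneous'' refers to both gradings. The locally nilpotent part
$N=L(0)-L(0)_s$ of $L(0)$ is a module endomorphism, and
$x^{L(0)}=x^ne^{N\log x}$ in weight $n$.

An {\it intertwining operator} will mean a grading-compatible logarithmic
intertwining operator among objects of $\Cc$. We use the following facts
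from \cite{HLZ2}. First,
\begin{equation}\label{L0}
\Y(w_1,x)w_2=x^{L(0)}\Y(x^{-L(0)}w_1,1)x^{-L(0)}w_2 .
\end{equation}
In particular, for homogeneous vectors, $\pi_n\Y(w_1,x)w_2$ is
$x^{n-\wt w_1-\wt w_2}$ times a polynomial in $\log x$. Second,
$\frac{d}{dx}\Y(w,x)=\Y(L(-1)w,x)$, and
\begin{equation}\label{L-1}
\Y(e^{sL(-1)}w,x)=\Y(w,x+s)=e^{sL(-1)}\Y(w,x)e^{-sL(-1)}
\end{equation}
as formal series in nonnegative powers of $s$. Third,
$\Y(w_1,e^{\pm2\pi i}x)w_2$ defines an intertwining operator, and so does
$e^{xL(-1)}\Y(w_1,e^{\pm\pi i}x)w_2$ with the two inputs interchanged
(skew-symmetry).

By \cite{HLZ3}, evaluation at $z$ identifies intertwining operators with
$P(z)$-intertwining maps. The $P(z)$-tensor product can therefore be
described as an object $W_1\boxtimes W_2$ with an intertwining operator
$\Y$ such that every intertwining operator with inputs $W_1,W_2$ is
$f\circ\Y$ for a unique module map $f$. When it exists, it is spanned by
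the vectors $\pi_n\Y(w_1,z)w_2$ (\cite{HLZ3}, Proposition 4.23). From now
on, an unadorned $\Y$ denotes any of these universal operators.

\begin{defi}{\rm (\cite{HLZ5}, Definition 7.4) The {\it convergence
condition} holds in $\Cc$ if
\begin{equation}\label{prod}
\sum_{n\in\C}\langle w_4',\Y_1(w_1,z_1)\pi_n\Y_2(w_2,z_2)w_3\rangle
\end{equation}
converges absolutely for all composable intertwining operators
$\Y_1,\Y_2$, all vectors, and $|z_1|>|z_2|>0$.}
\end{defi}

We need two elementary lemmas. The first is standard, and the second is
an instance of the uniform boundedness principle. We use multi-index
notation.

\begin{lemma}\label{unique}
Let $D\subset(\C^\times)^r$ be a connected open set stable under rotation
of each coordinate. Consider a finite sum
$\sum_{a,k}q^a(\log q)^kf_{a,k}(q)$, where the $a\in\C^r$ are distinct
modulo $\Z^r$ and the $f_{a,k}$ are holomorphic on $D$. If one branch of
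the sum vanishes to infinite order at a point, then every $f_{a,k}$ is $0$.
\end{lemma}
\pf The sum is holomorphic in $\ell=\log q$ on a connected tube, so it
vanishes identically. Replace $\ell$ by $\ell+2\pi ip$ with $p\in\Z^r$.
For fixed $\ell$ we obtain a linear relation among the functions
$p\mapsto e^{2\pi ia\cdot p}(\ell+2\pi ip)^k$, and these are linearly
independent on $\Z^r$. \epfv

\begin{lemma}\label{hump}
Let $(c_n)$ be a family of finitely supported functions on a set $J$.
Suppose that $\sup_n|\sum_jg(j)c_n(j)|<\infty$ for every $g:J\to\C$. Then
the union of the supports is finite.
\end{lemma}
\pf Otherwise we can choose $n_m$ and $j_m$, $m=1,2,\dots$, with $j_m$ in
the support of $c_{n_m}$ but not in those of $c_{n_1},\dots,c_{n_{m-1}}$.
Let $g$ vanish off $\{j_m\}$. The sum $\sum_jg(j)c_{n_m}(j)$ involves only
$g(j_1),\dots,g(j_m)$, the last with nonzero coefficient. We can
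therefore choose these values successively to make the sum equal to $m$.
\epfv

\begin{theo}\label{finite}
The following conditions on $\Cc$ are equivalent:
\begin{enumerate}
\item The convergence condition holds.
\item The terms of every series (\ref{prod}) with $z_1=1$ and $0<z_2<1$
are bounded.
\item Every formal product
$\langle w_4',\Y_1(w_1,x_1)\Y_2(w_2,x_2)w_3\rangle$ is a finite sum of
series
\[
x_1^ax_2^b(\log x_1)^i(\log x_2)^jf(x_2/x_1),
\]
where $a,b\in\C$, $i,j\in\N$, and $f$ is a power series convergent in
the open unit disc.
\end{enumerate}
When they hold, every formal iterate
$\langle w_4',\Y^1(\Y^2(w_1,x_0)w_2,x_2)w_3\rangle$ has the same form,
with $(x_2,x_0)$ in place of $(x_1,x_2)$.
\end{theo}
\pf Condition 1 clearly implies Condition 2. For homogeneous vectors,
(\ref{prod}) is obtained from the formal product by grouping terms
according to the power of $x_2$. So Condition 3 implies Condition 1.

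Assume Condition 2. Let $M$ be the intermediate module. For
$\mu\in\C/\Z$, the vectors with weights in $\mu$ span a submodule
$M^\mu$, and $M=\coprod M^\mu$. For any function
$g:(\C/\Z)\times\N\to\C$, define
\[
\phi_g=\sum_{k\in\N}g(\mu,k)N^k\quad\mbox{on }M^\mu .
\]
This is an endomorphism of $M$, since $N$ is locally nilpotent. For
homogeneous vectors put
\[
c_{n,k}=c_{n,k}(w_4',w_1,w_2,w_3)
=\langle w_4',\Y_1(w_1,1)N^k\pi_n\Y_2(w_2,1)w_3\rangle .
\]
For each $n$, only finitely many $c_{n,k}$ are nonzero.

Let $0<r<1$. Apply Condition 2 at $z_2=r$, replacing $\Y_2$ by the
intertwining operator $r^{-N}\phi_g\circ\Y_2$ and $w_2,w_3$ by
$r^{L(0)}w_2,r^{L(0)}w_3$. By (\ref{L0}) the result is
\begin{equation}\label{bounded}
\sup_{n\in\C}\Big|r^n\sum_kg(n+\Z,k)c_{n,k}\Big|<\infty .
\end{equation}
By Lemma \ref{hump}, only finitely many pairs $(n+\Z,k)$ occur with
$c_{n,k}\ne0$. In each coset these $n$ are bounded below, because
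$\Y_2(w_2,1)w_3$ has a fixed $\tilde A$-degree. Taking $g$ to be the
indicator function of $(\mu,k)$ in (\ref{bounded}), and letting $r\to1$,
we see that $\sum_{n\in\mu}c_{n,k}q^n$ is a power of $q$ times a power
series of radius at least $1$.

By (\ref{L0}), the formal product equals
\[
\sum_{n,k}\Big(\frac{x_2}{x_1}\Big)^n\frac{(\log x_2-\log x_1)^k}{k!}\,
c_{n,k}\big(x_1^{L'(0)}w_4',\,x_1^{-L(0)}w_1,\,x_2^{-L(0)}w_2,\,
x_2^{-L(0)}w_3\big).
\]
Each of the four arguments is a finite combination of homogeneous vectors
with coefficients of the form $x_l^a(\log x_l)^i$. This proves Condition 3.

By skew-symmetry, an iterate can be written as
\[
\langle e^{x_2L'(1)}w_4',\widetilde\Y(w_3,e^{-\pi i}x_2)\Y^2(w_1,x_0)w_2\rangle
\]
for an intertwining operator $\widetilde\Y$. Since $e^{x_2L'(1)}w_4'$ is
a polynomial in $x_2$, the last assertion follows. \epfv

We now obtain Propositions 7.14, 7.16, 7.18, 7.20 and 8.19 and
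Corollaries 7.17 and 7.19 of \cite{HLZ5} without Assumption 7.11.

\begin{corol}\label{cons}
Assume the convergence condition, and let $|z_1|>|z_2|>0$.
\begin{enumerate}
\item For any choice of logarithms, a formal product converges absolutely
and locally uniformly as a multiple series, with sum (\ref{prod}). It
defines a multivalued analytic function, whose derivatives in $z_1$ and
$z_2$ are obtained by applying $L(-1)$ to $w_1$ and $w_2$.
\item Let $w_3$ be homogeneous. If the sum (\ref{prod}) vanishes for all
$w_2$, then so does each of its terms.
\item If $W_1\boxtimes(W_2\boxtimes W_3)$ exists, it is spanned by the
vectors $\pi_n\Y(w_1,z_1)\Y(w_2,z_2)w_3$.
\item If $W_2\boxtimes W_3$ exists, then for each product there is a
unique intertwining operator $\widetilde\Y_1$ such that
$\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3=\widetilde\Y_1(w_1,z_1)\Y(w_2,z_2)w_3$ for
all vectors.
\end{enumerate}
The corresponding statements hold for iterates when $|z_2|>|z_0|>0$.
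\end{corol}
\pf Part 1 follows from Theorem \ref{finite} by termwise differentiation.

For Part 2, take $w_2$ homogeneous. By Part 1, the product vanishes to
infinite order at $z_2$ as a function of its second variable. By Lemma
\ref{unique} it is zero as a formal series in $x_2$ and $\log x_2$.
Different $n$ contribute different powers of $x_2$, so each term vanishes.

For Part 3, suppose that a homogeneous $w_4'$ annihilates the indicated
vectors. By Part 2 it annihilates all $\Y(w_1,z_1)\pi_n\Y(w_2,z_2)w_3$,
whose components span the module. Hence $w_4'=0$. This suffices because
the homogeneous subspaces are finite dimensional.

For Part 4, write $\Y_2=f\circ\Y$ and take
$\widetilde\Y_1=\Y_1\circ(1\otimes f)$. Uniqueness follows from Part 2.

For iterates the proofs are the same, with $w_1$ and $x_0$ playing the
roles of $w_2$ and $x_2$. \epfv

\section{Unique expansion sets with complex exponents}

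In \cite{HLZ5}, coefficients are recovered from sums by means of the
following notion. A subset $S\subset\C\times\N$ is a {\it unique expansion
set} if a series $\sum_{(\alpha,k)\in S}a_{\alpha,k}z^\alpha(\log z)^k$
can converge absolutely to $0$ on a nonempty open subset of $\C^\times$
only when all its coefficients vanish. Here $0\le\im\log z<2\pi$.

Proposition 7.8 of \cite{HLZ5} states that $\R\times\{0,\dots,l\}$ is such
a set. Huang \cite{H2} allowed finitely many imaginary parts, provided
that the real parts form an increasing sequence, and raised the question
whether this proviso can be removed. In this section we show that it can,
and we find exactly which imaginary parts and powers of the logarithm are
admissible.

For the negative part we use a successive approximation argument in the
tradition of Wolff's series \cite{W}; see \cite{BSZ} for exponential sums
representing zero. Write $t=\log z$ and $e_\xi(t)=e^{\alpha t}t^k$ for
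$\xi=(\alpha,k)$, and let
\[
\Omega=\{t\in\C\mid|t|<3,\ \re t>1,\ \im t>0\}.
\]

\begin{lemma}\label{wolff}
Let $X_0,X_1,\ldots\subset\C\times\N$ be disjoint, each a nonempty finite
union of lines or half-lines with its length measure. On each $X_j$ let
$\varpi$ be a positive continuous function with
$|e_\xi|\le\varpi(\xi)$ on $\Omega$. Suppose that for each $j$ there is a
continuous map $\xi\mapsto\kappa_\xi$ from $X_j$ to
$L^1(X_{j+1},\varpi\,d\eta)$ such that
\[
e_\xi=\int_{X_{j+1}}\kappa_\xi(\eta)e_\eta\,d\eta\quad\mbox{on }\Omega .
\]
Then $\bigcup X_j$ is not a unique expansion set.
\end{lemma}
\pf Choose $\xi_0\in X_0$ and put $\rho_1=\kappa_{\xi_0}$. Suppose that
$\rho_j\in L^1(X_j,\varpi\,d\xi)$ has been defined. By continuity we can
partition $X_j$ into countably many Borel sets $J$, with points
$\xi_J\in J$, such that for $\xi\in J$,
\[
\varpi(\xi_J)\le2\varpi(\xi),\qquad
\|\kappa_\xi-\kappa_{\xi_J}\|\le\varpi(\xi)/2 .
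\]
Put $a_J=\int_J\rho_j$ and
$\rho_{j+1}=\sum_J\int_J\rho_j(\xi)(\kappa_\xi-\kappa_{\xi_J})\,d\xi$. Then
$\sum_J|a_J|\varpi(\xi_J)\le2\|\rho_j\|$ and
$\|\rho_{j+1}\|\le\|\rho_j\|/2$, and
\[
\int_{X_j}\rho_j(\xi)e_\xi\,d\xi=\sum_Ja_Je_{\xi_J}
+\int_{X_{j+1}}\rho_{j+1}(\eta)e_\eta\,d\eta .
\]
Summing over $j\ge1$ expresses $e_{\xi_0}$ on $\Omega$ as an absolutely
convergent series in the $e_\xi$ with $\xi\notin X_0$. \epfv

\begin{theo}\label{ues}
Let $H\subset\R$ and $K\subset\N$ be nonempty. Then $(\R+iH)\times K$ is a
unique expansion set if and only if $K$ is finite and $H$ has no subset
order-isomorphic to $\Z$. In particular, it is one whenever $H$ and $K$
are finite.
\end{theo}
\pf Assume the two conditions. Suppose that a series with some nonzero
coefficient converges absolutely to $0$ for $t$ in a disc, which we may
assume does not contain $0$. Then $\sum_\alpha|a_{\alpha,k}e^{\alpha t}|$
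converges there for each $k$.

Let $H_0$ be the set of imaginary parts that actually occur. It has an
isolated least element or an isolated greatest element. For otherwise it
would contain strictly monotone sequences tending to $\inf H_0$ and to
$\sup H_0$, and tails of these would form a copy of $\Z$. We treat the
case of a least element $m$, with $H_0\cap(m,m+\delta)=\emptyset$ for some
$\delta>0$. In the other case one lets $\im t$ tend to $-\infty$ instead
of $+\infty$.

Choose a horizontal segment in the disc with endpoints
$t_l=\sigma_l+i\tau_0$, $l=1,2$. For $t=\sigma+i\tau$ with
$\sigma_1\le\sigma\le\sigma_2$ and $\tau\ge\tau_0$,
\[
|e^{(\alpha-im)t}|\le\big(|e^{(\alpha-im)t_1}|+|e^{(\alpha-im)t_2}|\big)
e^{-(\tau-\tau_0)(\im\alpha-m)} .
\]
So the series, multiplied by $e^{-imt}$, converges locally uniformly on
this half-strip, and it vanishes there by the identity theorem. The
functions $f_k(t)=\sum_{s\in\R}a_{s+im,k}e^{st}$ are bounded on the
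half-strip, and the same estimate gives
$\sum_{k\in K}t^kf_k(t)=O(e^{-\delta\tau/2})$.

Let $k$ be maximal such that some $a_{s+im,k}$ is nonzero. Dividing by
$t^k$, we find that $f_k(\sigma+i\tau)\to0$ as $\tau\to\infty$. By uniform
convergence, for every $s$,
\[
a_{s+im,k}e^{s\sigma}=\lim_{L\to\infty}\frac1L\int_{\tau_0}^{\tau_0+L}
f_k(\sigma+i\tau)e^{-is\tau}d\tau=0,
\]
a contradiction.

Conversely, suppose that $K$ contains $k_0<k_1<\cdots$. Take
$X_j=(-\infty,0]\times\{k_j\}$ and $\varpi(\alpha,k)=3^ke^\alpha$. With
$d=k_{j+1}-k_j$ we have
\[
e^{\alpha t}t^{k_j}=\int_{-\infty}^\alpha
\frac{(\alpha-\gamma)^{d-1}}{(d-1)!}\,e^{\gamma t}t^{k_{j+1}}d\gamma .
\]
The kernel depends continuously on $\alpha$ by dominated convergence, so
Lemma \ref{wolff} applies. Multiplying the resulting series by $e^{imt}$,
with $m\in H$, gives a nontrivial expansion of zero.

Finally, suppose that $H$ contains a strictly increasing family
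$(y_j)_{j\in\Z}$, and fix $k\in K$. Take
$X_j=(\R+i\{y_{-j},y_j\})\times\{k\}$ and
$\varpi(\alpha,k)=3^ke^{3|\alpha|}$. For $(\alpha,k)\in X_j$, Cauchy's
formula gives
\[
e^{\alpha t}t^k=\frac1{2\pi i}\int
\frac{e^{-(\gamma-\alpha)^2}}{\gamma-\alpha}\,e^{\gamma t}t^k\,d\gamma,
\]
the integral being over the oriented boundary of the strip
$y_{-j-1}<\im\gamma<y_{j+1}$. Again Lemma \ref{wolff} applies. \epfv

\begin{rema}{\rm Unique expansion thus fails for arbitrary imaginary
parts, and also for unbounded powers of the logarithm with real
exponents. So neither half of Assumption 7.11 of \cite{HLZ5} could have
been removed merely by enlarging the set in Proposition 7.8 there.}
\end{rema}

\section{Associativity, the extension condition and monodromy}

We now turn to compositions of more than two operators. In this section
we state our hypotheses, all of which concern two operators, and we
derive from them a bound on the orders of a product at its three singular
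points.

\begin{assum}\label{assum}{\rm From now on we assume the following:
\begin{enumerate}
\item $V$ is an object of $\Cc$, and tensor products exist in $\Cc$.
\item The convergence condition holds.
\item Intertwining operators are associative. That is, for every pair
$\Y_1,\Y_2$ there is a pair $\Y^1,\Y^2$, and conversely, such that
\[
\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3=\Y^1(\Y^2(w_1,z_1-z_2)w_2,z_2)w_3
\]
for all vectors at $(z_1,z_2)=(3,2)$.
\end{enumerate}}
\end{assum}

Part 3 is the property that is derived in \cite{HLZ6} from the expansion
condition. Here and below, equalities and analytic statements are
understood after pairing with an arbitrary vector of the contragredient,
and logarithms of positive numbers are real. By Corollary \ref{cons} and
Taylor expansion, the equality in Part 3 extends to all real
$z_1>z_2>z_1-z_2>0$.

\begin{defi}{\rm The {\it extension condition} holds in $\Cc$ if every
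function
\[
y\mapsto\langle w_4',\Y_1(w_1,y)\Y_2(w_2,1)w_3\rangle,\qquad y>1,
\]
can be continued analytically along every path in $\C\setminus\{0,1\}$.}
\end{defi}

Assumption \ref{assum} and the extension condition both follow from the
hypotheses of \cite{HLZ8}. For the latter, take one of the three operators
in Assumption 12.2 there to be a vertex operator evaluated at the vacuum.

Every product is the image of the universal product under a module map,
and likewise for iterates. So Assumption \ref{assum} gives a module map
$\A:W_1\boxtimes(W_2\boxtimes W_3)\to(W_1\boxtimes W_2)\boxtimes W_3$ with
\begin{equation}\label{assoc}
\A\,\Y(w_1,z_1)\Y(w_2,z_2)w_3=\Y(\Y(w_1,z_1-z_2)w_2,z_2)w_3
\end{equation}
for $z_1>z_2>z_1-z_2>0$, and a similar map in the other direction. By
Part 3 of Corollary \ref{cons}, these maps are natural and mutually
inverse. The universal property also gives natural isomorphisms
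$\Br:W_1\boxtimes W_2\to W_2\boxtimes W_1$ and
$\sigma:W_1\boxtimes W_2\to W_1\boxtimes W_2$ with
\begin{equation}\label{braid}
\Br\,\Y(w_1,e^{\pi i}x)w_2=e^{-xL(-1)}\Y(w_2,x)w_1,\qquad
\sigma\Y(w_1,x)w_2=\Y(w_1,e^{2\pi i}x)w_2 .
\end{equation}

For objects $W,M_1,M_2$ and vectors $w,u_1,u_2$ in them, put
\begin{align*}
\varphi_\infty(y)&=\Y(w,y)\Y(u_1,1)u_2, &&|y|>1,\\
\varphi_1(y)&=\Y(\Y(w,y-1)u_1,1)u_2, &&0<|y-1|<1,\\
\varphi_0(y)&=\Y(u_1,1)\Y(w,y)u_2, &&0<|y|<1.
\end{align*}
We call a finite sum of series $q^a(\log q)^kf(q)$, with $f$ a power
series, a series of {\it finite type} in $q$. Its {\it order} is the least
real part of an exponent occurring in it. By Theorem \ref{finite}, the
matrix coefficients of $\varphi_\infty,\varphi_1,\varphi_0$ are convergent
series of finite type in $1/y$, $y-1$, $y$, respectively.

\begin{lemma}\label{mono}
We have $\A\varphi_\infty=\varphi_1$ for $1<y<2$. The continuation of
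$\varphi_1$ to $0<y<1$ through the upper half-plane satisfies
$(\Br\boxtimes1)\varphi_1=\A\varphi_0$.

If the extension condition holds, then $\varphi_\infty$ continues to a
function $\varphi$ on the universal cover of $\C\setminus\{0,1\}$, equal
to $\alpha_1\varphi_1$ and to $\alpha_0\varphi_0$ on fixed branches near
$1$ and $0$. Continuation along a loop $\gamma$ takes $\varphi$ to
$g_\gamma\varphi$. Here $\alpha_0,\alpha_1,g_\gamma$ are module
isomorphisms independent of $w,u_1,u_2$.
\end{lemma}
\pf The first assertion is (\ref{assoc}). Put $y-1=e^{\pi i}s$ with $s>0$
small. By (\ref{braid}), (\ref{L-1}) and (\ref{assoc}),
\[
(\Br\boxtimes1)\varphi_1=\Y(e^{-sL(-1)}\Y(u_1,s)w,1)u_2
=\Y(\Y(u_1,s)w,1-s)u_2=\A\varphi_0(1-s).
\]
The formal identity (\ref{L-1}) may be evaluated here, because by Theorem
\ref{finite} the re-expansion in powers of $s$ converges absolutely for
small $s$. The equality persists for $0<s<1$ by analyticity.

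This gives $\alpha_1=\A^{-1}$ and
$\alpha_0=\A^{-1}(\Br\boxtimes1)^{-1}\A$. Continuation around $1$ acts on
$\varphi_1$ by $\sigma\boxtimes1$, and continuation around $0$ acts on
$\varphi_0$ by $1\boxtimes\sigma$. These two loops generate the
fundamental group. \epfv

The next lemma is a form of the classical Fuchs relation.

\begin{lemma}\label{fuchs}
Let $f\ne0$ be a holomorphic function on the universal cover of
$\C\setminus\{0,1\}$ with values in a space $U$ of dimension $d$, all of
whose branches have the form $gf$ with $g\in GL(U)$. Suppose that near
each $p\in\{0,1,\infty\}$ one branch is a convergent series of finite
type, of order $a_p$ in $y$, $y-1$ or $1/y$. Then
$a_0+a_1+a_\infty\le(d-1)/2$.
\end{lemma}
\pf The coordinates of $f$ span a space of functions of dimension
$r\le d$ that is stable under monodromy. The Wronskian of a basis is
nonzero and is multiplied by a constant along each loop. It therefore
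equals $y^{e_0}(y-1)^{e_1}h(y)$, with $h$ single-valued and holomorphic on
$\C\setminus\{0,1\}$. The Wronskian is of finite type at $0,1,\infty$, so
$h$ is rational by Lemma \ref{unique}. Since $h$ has no other poles, the
three orders of the Wronskian have sum at most $0$.

Differentiation lowers the order by at most $1$ at $0$ and at $1$, and
raises it by at least $1$ at $\infty$. So these three orders are at least
$ra_0-\binom r2$, $ra_1-\binom r2$ and $ra_\infty+\binom r2$. Adding gives
the result. \epfv

\section{Convergence of compositions of any number of intertwining
operators and the corresponding coherence properties}

In this section we prove that all compositions of intertwining operators
converge, and we deduce the coherence axioms.

As in Huang's work \cite{H1}, convergence will come from a differential
equation with a regular singular point, obtained from a finitely
generated module. In \cite{H1} finite generation comes from
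$C_1$-cofiniteness, which is not available here. We obtain it instead by
summing the inequality of Lemma \ref{fuchs} over the nodes of a tree. The
resulting bound is a multiplicity estimate of the kind used in
transcendence theory (cf.\ \cite{BB}), and the strategy was suggested by
the algebraicity of formal functions along an ample divisor \cite{HM}.
Neither result is used in the proof. The coordinates attached to trees
are those used by Moriwaki \cite{M} for $C_1$-cofinite modules.

Let $T$ be a planar rooted binary tree with $n\ge2$ leaves, each carrying
an object of $\Cc$ and a homogeneous vector in it. We call the other
vertices {\it nodes}. A vertex $e$ other than the root has a parent $e^+$,
and a node $\nu$ has left and right children $\nu'$ and $\nu''$. Attach a
variable $x_\nu$ to each node. Let $W_T$ be the iterated tensor product of
shape $T$, and let $\Phi_T$ be the formal series obtained by applying
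$\Y(\cdot,x_\nu)\cdot$ at each node. Any composition of intertwining
operators of shape $T$ is the image of $\Phi_T$ under a module map.

Define positions $z_e$ and radii $r_e$ by
\[
z_{\rm root}=0,\quad z_{\nu''}=z_\nu,\quad z_{\nu'}=z_\nu+x_\nu;\qquad
r_{\rm leaf}=0,\quad r_\nu=|x_\nu|+r_{\nu'},
\]
and put
\[
D_T=\{x\in(\C^\times)^{n-1}\mid r_{\nu'}+r_{\nu''}<|x_\nu|
\mbox{ for every node }\nu\}.
\]
This open set is connected, being defined by linear inequalities in the
$|x_\nu|$. On it, the leaves below $e$ lie within distance $r_e$ of $z_e$,
so distinct leaves have distinct positions. For an ordinary product,
$D_T$ is the region $|x_1|>\cdots>|x_{n-1}|>0$.

For a node $\nu$ other than the root, put $q_\nu=x_\nu/x_{\nu^+}$. Let
$\Pp_T$ be the integral domain generated by $\C[[q]]$ and all
$x_\nu^{\pm1}$. A series is of {\it finite type for $T$} if it is a finite
sum $\sum x^a(\log x)^kf_{a,k}$, where the $a$ are distinct modulo
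$\Z^{n-1}$ and the $f_{a,k}$ lie in $U\otimes\Pp_T$ for a
finite-dimensional space $U$. We say that it {\it converges on $D_T$} if
each $f_{a,k}$ converges absolutely there. The multiple series then
converges absolutely for every choice of logarithms, and may be summed in
any order.

\begin{lemma}\label{type}
For each $m\in\C$, the series $\pi_m\Phi_T$ is of finite type for $T$.
\end{lemma}
\pf Its coefficients lie in one finite-dimensional space
$U=(W_T)^{(\beta)}_{[m]}$. The automorphism $\sigma$ at the node $\nu$
induces $\sigma_\nu\in GL(U)$, which acts on $\pi_m\Phi_T$ as the
substitution $x_\nu\mapsto e^{2\pi i}x_\nu$. The characteristic polynomial
of $\sigma_\nu$ annihilates this series. Hence, for every monomial
$x^a(\log x)^k$ that occurs, $e^{2\pi ia_\nu}$ is one of its roots and
$k_\nu<\dim U$.

By (\ref{L0}), $x^a$ is a fixed monomial times $\prod q_\nu^{m_\nu}$,
where $m_\nu$ is the weight of the intermediate vector at $\nu$. Thus the
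$m_\nu$ lie in finitely many cosets of $\Z$. They are bounded below in
each coset, since the $\tilde A$-degrees are fixed. \epfv

Our main result is the following:

\begin{theo}\label{main}
Under Assumption \ref{assum}, the following conditions are equivalent:
\begin{enumerate}
\item The extension condition holds.
\item Every product of three intertwining operators converges on
$|x_1|>|x_2|>|x_3|>0$.
\item For every tree $T$, every composition of intertwining operators of
shape $T$ converges on $D_T$.
\end{enumerate}
\end{theo}

We precede the proof by two propositions, in which we assume the
extension condition.

Fix $T$, a weight $m$, and one more object $W$ with a homogeneous vector
$w$. For any vertex $e$ of $T$, form $T_e$ by replacing the subtree at $e$
by a new node, whose left child is a leaf carrying $(W,w)$ and whose right
child is that subtree. Call the new variable $t$. Put
$\Psi_e=\pi_m\Phi_{T_e}$, and let $U_e$ be the homogeneous subspace of
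$W_{T_e}$ containing its coefficients. The maps $\A$ and $\Br$ show that
all the $U_e$ have the same dimension $d$.

We have $\Pp_T\subset\Pp_{T_e}$. So a differential operator $P$ in a
variable $z$, with coefficients in $\Pp_T[z]$, acts on every $\Psi_e$ by
\[
z=z_e+t,\qquad \partial/\partial z=\partial/\partial t .
\]
For a leaf $j$, let $\ord_jP$ be the least real part of an exponent of $t$
in $P\Psi_j$. Let $\deg P$ be the greatest real part of an exponent of $t$
in $P\Psi_{\rm root}$. These exist by Lemma \ref{type}, provided that the
series are nonzero.

\begin{propo}\label{zero}
If $P\Psi_e=0$ for one vertex $e$, then $P\Psi_e=0$ for all $e$. Otherwise
\[
\sum_{{\rm leaves}\ j}\ord_jP\le\deg P+(n-1)(d-1)/2 .
\]
\end{propo}
\pf Fix a node $\nu$. Substitute $t=x_\nu y$ in $\Psi_\nu$ and
$\Psi_{\nu''}$, and $t=x_\nu(y-1)$ in $\Psi_{\nu'}$, with the corresponding
substitutions for $\log t$. These are invertible changes of variables. In
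all three cases they give $z=z_\nu+x_\nu y$ and
$\partial/\partial z=x_\nu^{-1}d/dy$.

Let $u_1(x)$ and $u_2(x)$ be the series attached to the subtrees at $\nu'$
and $\nu''$. Let $\Theta$ be the composition of the operators outside the
subtree at $\nu$; it is natural in the module placed at $\nu$. By
(\ref{L0}), the series $\Psi_\nu,\Psi_{\nu'},\Psi_{\nu''}$ become
\begin{equation}\label{three}
\pi_m\Theta\Big(x_\nu^{L(0)}\varphi_p\big(y;\,x_\nu^{-L(0)}w,\,
x_\nu^{-L(0)}u_1(x),\,x_\nu^{-L(0)}u_2(x)\big)\Big),\qquad p=\infty,1,0,
\end{equation}
where we have displayed the vectors on which $\varphi_p$ depends.

The maps $\alpha_1,\alpha_0,g_\gamma$ of Lemma \ref{mono} induce linear
isomorphisms $U_{\nu'}\to U_\nu$, $U_{\nu''}\to U_\nu$, $U_\nu\to U_\nu$,
which we denote by the same letters. Consider triples $(f_\infty,f_1,f_0)$
of convergent series of finite type in $1/y$, $y-1$, $y$, with values in
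$U_\nu,U_{\nu'},U_{\nu''}$. Let $\mathcal F$ be the space of those triples
that satisfy the last part of Lemma \ref{mono} with these fixed maps. This
space is stable under multiplication by $y$ and under $d/dy$. By Lemma
\ref{unique}, if one member of a triple in $\mathcal F$ is zero, then all
three are.

A monomial $x^a$ in (\ref{three}) determines the weights of the three
inputs of $\varphi_p$ and of its output. So the coefficient of
$x^a(\log x)^k$ is a finite sum of terms, each obtained by applying a
coefficient of $\pi_m\Theta$, a power of $N$ and a weight projection to
$\varphi_p$ with fixed inputs. These data do not depend on $p$, and the
operations commute with module maps. Hence the three coefficients form a
triple in $\mathcal F$.

Under our substitutions, each ratio of variables for $T_\nu$, $T_{\nu'}$
or $T_{\nu''}$ becomes $1$ or a ratio $q_\kappa$ for $T$, multiplied by a
power of $y$ or $y-1$. By Lemma \ref{type}, the monomials $x^a$ in
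(\ref{three}) therefore lie in finitely many translates of the monoid
generated by the $q_\kappa$. Now $P$ is a polynomial in $y$ and $d/dy$ with
coefficients in $\Pp_T$. So each coefficient of the result of applying $P$
involves only finitely many coefficients of (\ref{three}). It follows that
the coefficients of $x^a(\log x)^k$ in $P\Psi_\nu$, $P\Psi_{\nu'}$,
$P\Psi_{\nu''}$ again form a triple in $\mathcal F$. In particular these
three series vanish together. Since $T$ is connected, the first assertion
follows.

Suppose now that the series are nonzero. Let $\delta(\kappa)$ be the
distance of a node $\kappa$ from the root, and put
$h(a)=\sum_\kappa\delta(\kappa)\re a_\kappa$. Every $q_\kappa$ has $h=1$.
So $h$ attains a minimum $h_\nu$ on the monomials with a nonzero triple at
$\nu$. Undoing the substitution, we have, for each
$e\in\{\nu,\nu',\nu''\}$,
\begin{equation}\label{hnu}
h_\nu=\min\{h(a)+\delta(\nu)\re b\mid x^at^b\mbox{ occurs in }P\Psi_e\},
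\end{equation}
where logarithms are disregarded.

Choose a nonzero triple at $\nu$ attaining the minimum. Its terms come
from monomials $x^at^b$ with $h(a)+\delta(\nu)\re b=h_\nu$. We bound its
three orders.
\begin{itemize}
\item If a child $\kappa$ of $\nu$ is a node, then (\ref{hnu}) for
$\kappa$, applied to $P\Psi_\kappa$, gives
$h(a)+(\delta(\nu)+1)\re b\ge h_\kappa$. So the order at the corresponding
point $1$ or $0$ is at least $h_\kappa-h_\nu$. If $\kappa$ is a leaf, this
order is at least $\ord_\kappa P$.
\item If $\nu$ is not the root, then (\ref{hnu}) for $\nu^+$, applied to
$P\Psi_\nu$, gives $h(a)+(\delta(\nu)-1)\re b\ge h_{\nu^+}$. So the order
at $\infty$ is at least $h_{\nu^+}-h_\nu$. If $\nu$ is the root, this order
is at least $-\deg P$.
\end{itemize}
By Lemma \ref{fuchs}, the sum of the three lower bounds is at most
$(d-1)/2$. Add these inequalities over the $n-1$ nodes. The two
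contributions of each edge joining two nodes cancel, and what remains is
the asserted inequality. \epfv

Let $\Oo\subset\Pp_T$ be the subring of series absolutely convergent on
$D_T$, and put
\[
\theta=\prod_{{\rm leaves}\ j}(z-z_j)\cdot\frac{\partial}{\partial z}.
\]

\begin{propo}\label{ode}
Suppose that Condition 3 of Theorem \ref{main} holds for trees with $n$
leaves, and let $e$ be a leaf of $T$. Then there are $r\ge1$, a nonzero
$\Delta\in\Oo$ and $p_l\in\Oo[z]$ such that
\[
\Delta\,\theta^r\Psi_e=\sum_{l<r}p_l(z)\,\theta^l\Psi_e .
\]
\end{propo}
\pf We may assume that $\Psi_e\ne0$. The coefficient of $t^b(\log t)^l$ in
$\Psi_e$ is a composition of shape $T$, with a vector of a tensor product
at the leaf $e$. By hypothesis and Lemma \ref{type}, we therefore have
\begin{equation}\label{shape}
\Psi_e=\sum_{a,k,b,l}x^a(\log x)^kt^b(\log t)^l\,c_{a,k,b,l},\qquad
c_{a,k,b,l}\in U_e\otimes\Oo .
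\end{equation}
Here $a$ ranges over finitely many representatives modulo $\Z^{n-1}$, the
indices $k$ and $l$ are bounded, and $b$ ranges over finitely many sets
$b_0+\N$ with the $b_0$ distinct modulo $\Z$. Every element of the
torsion-free $\Oo$-module $E=\sum_l\Oo[z]\theta^l\Psi_e$ has the form
(\ref{shape}), with the same ranges.

For $G=P\Psi_e$ with $P\in\sum_l\Oo[z]\theta^l$, put $\deg G=\deg P$, and
put $\deg0=-\infty$. This is well defined by Proposition \ref{zero}.
Multiplication by a nonzero element of $\Oo$ preserves the degree.
Multiplication by $z$ raises it by exactly $1$, because $z=t$ at the root.
Let $F$ be the fraction field of $\Oo$. For $s\in\Z$, let $E_s$ be the
$F$-subspace of $F\otimes_\Oo E$ consisting of the elements of degree at
most $s$.

At any leaf $j$, the operator $\theta$ is a polynomial in $t$ times
$t\,\partial/\partial t$. Hence $\ord_jP\ge\ord_j1$ for all $P$ as above
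with $P\Psi_e\ne0$. Proposition \ref{zero} now gives a constant $C$ such
that
\[
\ord_eP\le\deg P+C
\]
for all such $P$. An element of $E_s$ is thus determined by its
coefficients in (\ref{shape}) with $\re b\le s+C$. Consequently $E_s=0$ for
$s$ sufficiently negative, and $\dim_FE_s=O(s)$ as $s\to\infty$.

Multiplication by $z$ gives injections $E_s/E_{s-1}\to E_{s+1}/E_s$. The
dimensions of these quotients are therefore nondecreasing, and they are
bounded because $\dim_FE_s=O(s)$. So the injections are bijective for $s$
large, and $F\otimes_\Oo E$ is generated over $F[z]$ by one
finite-dimensional space $E_s$. It is then generated by the
$\theta^l\Psi_e$ with $l<r$, for some $r$. Express $\theta^r\Psi_e$ in
terms of these and clear denominators. \epfv

\noindent{\it Proof of Theorem \ref{main}}\hspace{2ex}
We first show that Condition 1 implies Condition 3, by induction on the
number of leaves. For two leaves there is nothing to prove. Every tree
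with $n+1\ge3$ leaves is $T_e$ for some leaf $e$ of a tree $T$ with $n$
leaves, so we must show that $\Psi_e$ converges on $D_{T_e}$.

The equation of Proposition \ref{ode} holds separately for each part of
(\ref{shape}) with $a$, $k$ and $b_0$ fixed. Remove the factor
$x^a(\log x)^k$ from such a part and call the result $G$. Write
\[
(G,\theta G,\dots,\theta^{r-1}G)=\sum_lt^{b_0}(\log t)^lZ_l,
\]
where the finitely many $Z_l$ are power series in $t$ with coefficients
over $\Oo$. We have $\theta=\omega\,t\,\partial/\partial t$, where
$\omega=\prod_{j\ne e}(t+z_e-z_j)$. If $B'$ is the companion matrix of the
equation, then
\[
t\,\partial_tZ_l=(\omega^{-1}B'-b_0)Z_l-(l+1)Z_{l+1}.
\]
The vector $X=(Z_l)_l=\sum_{s\ge0}X_s(x)t^s$ thus satisfies
$t\,\partial_tX=BX$, where $\Delta\omega B$ has entries in $\Oo[t]$. Each
$X_s$ is holomorphic on $D_T$.

Let $(x^*,t^*)\in D_{T_e}$. Choose $\rho>\rho'>|t^*|$ and a neighborhood
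$O\subset D_T$ of $x^*$ such that $(x,\rho)\in D_{T_e}$ for $x\in O$. Since
distinct leaves have distinct positions, $\omega\ne0$ for $x\in O$ and
$|t|\le\rho$. On a compact subset of $O$ on which $\Delta\ne0$, we then
have $B=\sum B_lt^l$ with $\|B_l\|\le C\rho^{-l}$. The recursion
$(s-B_0)X_s=\sum_{l\ge1}B_lX_{s-l}$ gives, for $s\ge2C$,
\[
\|X_s\|\rho'^{\,s}\le\frac{2C}{s}\,\frac{\rho'}{\rho-\rho'}\,
\max_{s'<s}\|X_{s'}\|\rho'^{\,s'} .
\]
Hence $\|X_s\|\rho'^{\,s}$ is bounded, uniformly in $s$, on that compact
set.

The holomorphic function $\Delta$ does not vanish identically on any open
subset of $D_T$. So there is a small closed disc in $O$, centered at $x^*$
in a complex line, on whose boundary $\Delta\ne0$. Its small translates
have the same property. By the maximum principle on these discs,
$\|X_s\|\rho'^{\,s}$ is uniformly bounded on a neighborhood of $x^*$.

Thus $\sum X_s(x)t^s$ converges locally uniformly on $D_{T_e}$. Its sum is
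holomorphic on a Reinhardt domain, and so has an absolutely convergent
Laurent expansion there. By integration over tori, this expansion is the
given formal series. This completes the induction.

Condition 3 contains Condition 2. Finally, assume Condition 2; it is
enough to continue $\varphi_\infty$. By skew-symmetry there is an
intertwining operator $\Y_3$, with inputs $M_2$ and $V$, such that
$\Y_3(u_2,x)\one=e^{xL(-1)}u_2$. The function
\[
S(y,\zeta)=e^{-\zeta L(-1)}\Y(w,y+\zeta)\Y(u_1,1+\zeta)\Y_3(u_2,\zeta)\one
\]
is multivalued analytic on the connected region
$|y+\zeta|>|1+\zeta|>|\zeta|$. Here $\zeta=0$ is allowed, since $\Y_3$
contributes only nonnegative integral powers. By (\ref{L-1}),
$S(y,\zeta)=\varphi_\infty(y)$ for small $\zeta$, so
$\partial S/\partial\zeta=0$ throughout. Therefore $S(\cdot,\zeta)$
continues $\varphi_\infty$ to $\Omega_\zeta=\{y\mid|y+\zeta|>|1+\zeta|\}$.

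The function $\log(y+\zeta)-\log y$ is single-valued on $\Omega_\zeta$. By
Lemma \ref{unique}, the power series in $1/y$ occurring in a matrix
coefficient of $\varphi_\infty$ thus extend holomorphically to
$\Omega_\zeta$. The complements of the $\Omega_\zeta$ are the closed discs
having $0$ in the interior and $1$ on the boundary. So any two
$\Omega_\zeta$ have connected intersection, and their union is
$\C\setminus[0,1]$. Hence $\varphi_\infty$ continues along all paths in
$\C\setminus[0,1]$, and its branches there differ by powers of $\sigma$.

Likewise $\A^{-1}\varphi_1$ continues along all paths in $0<|y-1|<1$, with
branches differing by module automorphisms. These two open sets cover
$\C\setminus\{0,1\}$. They meet in a slit disc, which is simply connected
and on which a branch of $\varphi_\infty$ equals a branch of
$\A^{-1}\varphi_1$. So the set of all germs of $g\varphi_\infty$ and
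$g\A^{-1}\varphi_1$, with $g$ an automorphism of
$W\boxtimes(M_1\boxtimes M_2)$, is closed under continuation along every
path in $\C\setminus\{0,1\}$. This is Condition 1. \epfv

With Theorem \ref{main} available, the coherence axioms can be verified
by the method of \cite{HLZ8}. Define $l:V\boxtimes W\to W$ by
$l\,\Y(v,x)w=Y_W(v,x)w$. By the Jacobi identity and $L(-1)\one=0$, this is
an isomorphism with inverse $w\mapsto\Y(\one,x)w$. Put $r=l\circ\Br$.

\begin{theo}\label{braided}
If Assumption \ref{assum} and the extension condition hold, then
$(\Cc,\boxtimes,V,\A,\Br,l,r)$ is a braided monoidal category.
\end{theo}
\pf For the pentagon, consider
\begin{align*}
S_1&=\Y(w_1,7)\Y(w_2,6)\Y(w_3,4)w_4,&
S_4&=\Y(w_1,7)\Y(\Y(w_2,2)w_3,4)w_4,\\
S_2&=\Y(\Y(w_1,1)w_2,6)\Y(w_3,4)w_4,&
S_5&=\Y(\Y(w_1,3)\Y(w_2,2)w_3,4)w_4,\\
S_3&=\Y(\Y(\Y(w_1,1)w_2,2)w_3,4)w_4.
\end{align*}
In each case the point lies in $D_T$, so by Theorem \ref{main} the sums
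over the two intermediate weights may be taken in either order. Applying
(\ref{assoc}) to the inner sum gives
\[
\A S_1=S_2,\quad\A S_2=S_3,\quad(1\boxtimes\A)S_1=S_4,\quad
\A S_4=S_5,\quad(\A\boxtimes1)S_5=S_3 .
\]
Thus the two sides of the pentagon agree on $S_1$. Suppose that a
homogeneous functional annihilates $S_1$ for all $w_j$. Inserting powers
of $L(-1)$, we see that it annihilates all derivatives of the triple
product at $(7,6,4)$. By Lemma \ref{unique} it annihilates all
coefficients of the formal product, and so it is zero. Hence the
components of the $S_1$ span, and the pentagon commutes.

For the hexagon, continue $\varphi_\infty$ through the upper half-plane to
$y=-s$, $s>0$, and call the result $\varphi(-s)$. By the extension
condition, this does not depend on the path. Put
\[
\chi(s)=e^{-sL(-1)}\Y(u_1,1+s)\Y(u_2,s)w,
\]
which is analytic for $s>0$. A path in $|y|>1$, together with
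(\ref{braid}) and (\ref{assoc}), gives $\A^{-1}\Br\,\varphi(-s)=\chi(s)$
for $s>1$. A path passing just above $1$ and $0$, together with Lemma
\ref{mono}, (\ref{braid}) and (\ref{L-1}), gives for small $s$
\[
(1\boxtimes\Br)\A^{-1}(\Br\boxtimes1)\A\,\varphi(-s)
=\Y(u_1,1)e^{-sL(-1)}\Y(u_2,s)w=\chi(s).
\]
By analytic continuation, the two module maps agree on
$\varphi_\infty(y)$ for $y>1$. By Corollary \ref{cons} they are equal,
which is one hexagon axiom. The same argument in the lower half-plane,
with $\Br^{-1}$ in place of $\Br$, gives the other.

For the triangle, (\ref{assoc}) and (\ref{L-1}) show that both
$(r\boxtimes1)\A$ and $1\boxtimes l$ take $\Y(w_1,3)\Y(\one,2)w_2$ to
$\Y(w_1,3)w_2$. The components of the former elements span
$W_1\boxtimes(V\boxtimes W_2)$, since $l$ is an isomorphism. \epfv

\begin{rema}{\rm Our hypotheses do not imply the restrictions on weights
in \cite{HLZ5} or \cite{H3}. Let $V$ be the rank one Heisenberg vertex
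operator algebra, and fix $\kappa\in\C$ with $\kappa^2\notin\R$. Let $\Cc$
consist of the direct sums, with finite multiplicities, of the Fock
modules of charges $j\kappa$, $j\in\N$, graded by $j$. Each matrix
coefficient of a product involves only finitely many Fock modules, so
Assumption \ref{assum} and the extension condition hold. But the weights
of a single object can have infinitely many imaginary parts.}
\end{rema}

\begin{rema}\label{open}{\rm We do not know whether the extension
condition follows from Assumption \ref{assum}. Theorem \ref{main} shows
that it is exactly what is needed, since it is implied by the convergence
of products of three operators. We have also taken associativity as a
hypothesis, and we make no claim about the sufficient conditions for it
given in \cite{HLZ7} and \cite{H3}.}
\end{rema}

\end{document}
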